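# Sharp total and local energy decay for one-dimensional damped waves with a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}-u_{xx}+V(x)u+a(x)u_t=0$ on $\mathbb R$. For $a\equiv1$ and nonnegative short-range $V\not\equiv 0$, Sobajima proved that the total energy is $O(t^{-5/2})$ and the local energy is $O(t^{-3+\varepsilon})$, and he left the sharpness of the local rate open. We prove that the energy in $[-R,R]$ is $O(\min\{R,\sqrt t\}\,t^{-3})$, uniformly in $R\ge1$. This is the exact order unless two explicit moments of the data vanish. The damping may be rough and may vanish on unbounded sets. The potential may change sign, and its positive part need not decay. Within this class we characterize the pairs $(a,V)$ for which the $t^{-5/2}$ estimate holds. When $a$ has mean values at infinity, we find the asymptotic profiles and the exact constants.

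## 1. Introduction

We consider real solutions of
$$u_{tt}-u_{xx}+Vu+au_t=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1)\in\mathcal H=H^1(\mathbb R)\times L^2(\mathbb R).$$
Write $\|\cdot\|$ for the $L^2$ norm, $\langle x\rangle=(1+x^2)^{1/2}$, and $V^\pm=\max\{\pm V,0\}$. We always assume that
$$N:=\|u_0\|_{H^1}+\|u_1\|+\|\langle x\rangle g\|_{L^1}<\infty,\qquad\text{where } g:=au_0+u_1 .$$
With $e=u_t^2+u_x^2+|V|u^2$, put
$$E_R(t)=\int_{-R}^R e\,dx,\qquad E=E_\infty,\qquad E^{(\beta)}(t)=\int_{\mathbb R}\langle x\rangle^{-\beta}e\,dx .$$

### Previous results

For $a\equiv1$ and $V\equiv0$, Matsumura [11] obtained $E=O(t^{-3/2})$. Ikehata [6] showed that a positive potential gives $O(t^{-2})$.

The best rates we know of are due to Sobajima [15]. He assumes that $a\equiv 1$ and that $V\ge0$ is bounded and continuous with $0<\int|x|V<\infty$. He proves
$$\|u(t)\|\le Ct^{-3/4}N,\qquad E^{(\beta)}(t)\le C_\beta t^{-(5+\beta)/2}N^2\quad(0\le\beta<1),$$
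together with $\|u(t)-e^{-tS}g\|=O(t^{-1})$, where $S=-\partial_x^2+V$. Hence $E_R=O(t^{-3+\varepsilon})$, and he leaves open whether this is sharp. For $0\le g\not\equiv0$ he also proves the averaged lower bound $\int_0^t(1+s)^{3/2}E(s)\,ds\ge c\log(1+t)$.

For variable damping the known rates are slower.

* Li and Ikehata [10] obtain $E=O(t^{-2})$ for compactly supported data, $V>0$ with $xV'\le0$, and $a\asymp\langle x\rangle^{-\alpha}$ with $0\le\alpha<1$.
* Arnal, Gerhat, Royer and Siegl [1] obtain $E=O(t^{-2})$ in every dimension, for locally integrable $a\ge a_0>0$ and $V\ge0$, and for a larger class of data.
* For damping that may vanish on a bounded set, Ikehata and Li [7] obtain $E=O(t^{-1})$ when $V>0$ is small and $xV'\le 0$.

Asymptotically periodic damping without a potential is treated by Joly and Royer [9].

### Results

Our standing assumption is

**(H0)** $0\le a\in L^\infty(\mathbb R)$, and $V\not\equiv0$ is real with $\sup_x\int_x^{x+1}|V|<\infty$ and $\int\langle x\rangle V^-<\infty$.

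Fix $R_0\ge1$ with $\int_{-R_0}^{R_0}|V|>0$, and let $q(f)=\int(|f'|^2+V|f|^2)$. We use two further conditions.

**(H1)** (subcriticality) There is $c>0$ with $q(f)\ge c|f(0)|^2$ for all $f\in H^1(\mathbb R)$.

**(H2)** (geometric control) There are $L,\kappa>0$ with $\int_x^{x+L}a\ge\kappa L$ for all $x$.

Condition (H1) is automatic when $V\ge0$; see (2.1).

**Theorem 1.** *Assume (H0). The estimate*
$$E(t)\le C(1+t)^{-5/2}N^2\qquad(t\ge0)\tag{1.1}$$
*holds for all data if and only if (H1) and (H2) hold. In that case, for $t\ge1$ and $1\le R\le\infty$,*
$$E_R(t)\le C\min\{R,\sqrt t\}\,t^{-3}N^2,\tag{1.2}$$
$$\|u(t)\|\le Ct^{-3/4}N,\qquad\|u_t(t)\|\le Ct^{-7/4}N,\qquad |u(x,t)|\le C\min\{\langle x\rangle,\sqrt t\}\,t^{-3/2}N .$$
*Moreover, $E^{(\beta)}(t)\le C_\beta\,\omega_\beta(t)N^2$ for $t\ge2$, where*
$$\omega_\beta(t)=\begin{cases}t^{-(5+\beta)/2},&0\le\beta<1,\\ t^{-3}\log t,&\beta=1,\\ t^{-3},&\beta>1.\end{cases}$$

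Call a solution of $h''=Vh$ *harmonic*. Call the end $\pm\infty$ *short* if $\int_{\mathbb R_\pm}|xV|<\infty$, and *long* otherwise.

Assume (H1). By Lemma 5 below, if $\pm\infty$ is short there is a unique harmonic function $h_\pm$ that is bounded on $\mathbb R_\mp$ and satisfies $h_\pm(x)/|x|\to1$ as $x\to\pm\infty$. It is positive. At a long end put $h_\pm=0$. Define
$$M_\pm=\int_{\mathbb R} g\,h_\pm\,dx,\qquad M=(M_+,M_-).$$

**Theorem 2.** *Assume (H0)–(H2).*

*(i) If $M\ne0$, there are $c,T>0$, depending on the data, such that*
$$E_R(t)\ge c\min\{R,\sqrt t\}\,t^{-3},\qquad\|u(t)\|\ge ct^{-3/4}$$
*for all $t\ge T$ and $R_0\le R\le\infty$. Also $E^{(\beta)}(t)\asymp\omega_\beta(t)$ as $t\to\infty$, for every $\beta\ge0$.*

*(ii) If $M=0$, then $E_R(t)=o(\min\{R,\sqrt t\}\,t^{-3})$ uniformly in $1\le R\le\infty$. Also $\|u(t)\|=o(t^{-3/4})$ and $E^{(\beta)}=o(\omega_\beta)$.*

In particular, the rates $t^{-5/2}$ and $t^{-3}$ are attained by some solution exactly when at least one end is short. From now on, $\sum'$ denotes a sum over the short ends.

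**Theorem 3.** *Assume (H0)–(H2), and suppose that $a_\pm=\lim_{r\to\infty}r^{-1}\int_0^ra(\pm x)\,dx$ exists at each short end. Put $c_\pm=M_\pm\sqrt{a_\pm/(4\pi)}$ and*
$$h_*={\sum}'c_\pm h_\pm,\qquad F(\xi)=c_\pm|\xi|e^{-a_\pm\xi^2/4}\quad(\pm\xi\ge0),$$
*with $F=0$ on the half-line of a long end. Then, as $t\to\infty$,*
$$t\,u(\sqrt t\,\cdot,t)\to F\ \text{ in }H^1(\mathbb R),\qquad t^{3/2}u(\cdot,t)\to h_*\ \text{ in }H^1_{\rm loc}(\mathbb R),$$
*and*
$$\frac{E^{(\beta)}(t)}{\omega_\beta(t)}\to\begin{cases}\dfrac{3+\beta^2}{16\pi}\,\Gamma\Big(\dfrac{1-\beta}2\Big){\sum}'\Big(\dfrac{a_\pm}2\Big)^{(1+\beta)/2}M_\pm^2,&0\le\beta<1,\\[3mm] \dfrac1{8\pi}{\sum}'a_\pm M_\pm^2,&\beta=1,\\[3mm] \displaystyle\int\langle x\rangle^{-\beta}\big(h_*'^2+|V|h_*^2\big)\,dx,&\beta>1.\end{cases}$$

These theorems improve [15] already under its own hypotheses. They remove the $\varepsilon$ from the local rate and show that $t^{-3}$ is optimal. They cover all $\beta\ge1$, and show that the estimate of [15] fails at $\beta=1$ by exactly a logarithm. They also replace the averaged lower bound for $g\ge0$ by exact limits for $g$ of any sign. Beyond those hypotheses, they give the rate $t^{-5/2}$ under the optimal condition on a bounded damping. The $O(t^{-1})$ diffusion estimate extends as well (Remark 10). We do not determine the exact rate when $M=0$.

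### Method and credit

The main new tools are an endpoint Hardy–Rellich inequality, (2.4), and a lemma matching the scales $|x|\sim1$ and $|x|\sim\sqrt t$ (Lemma 11).

The use of positive harmonic functions and Hardy–Rellich inequalities follows [15], and goes back to Murata's work on Schrödinger semigroups [12]. Splitting into low and high frequencies is standard for diffusion phenomena [1, 9, 13, 14]. For high frequencies we use the Plancherel argument from the Gearhart–Prüss theorem. Condition (H2) is known from exponential decay for the Klein–Gordon equation [2, 4, 8]. A dipole far field with a harmonic near field of size $t^{-3/2}$ is familiar in parabolic problems; see for example [3].

### Conventions

Function spaces are complex. Under (H0), $\int|V||f|^2\le\varepsilon\|f'\|^2+C_\varepsilon\|f\|^2$ for every $\varepsilon>0$. So $q$ is closed on $H^1$ and defines a selfadjoint operator $S$. We also write $Sf$ for the differential expression $-f''+Vf$.

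Let $\mathcal A(f,k)=(k,-Sf-ak)$ on $D(S)\times H^1$. In an equivalent norm on $\mathcal H$, this is a bounded perturbation of a skew-adjoint operator. Solutions are defined by $(u,u_t)=e^{t\mathcal A}(u_0,u_1)$, and they satisfy
$$\frac d{dt}\big(\|u_t\|^2+q(u)\big)=-2\int a|u_t|^2.\tag{1.3}$$

## 2. Harmonic functions and an endpoint inequality

Put
$$D_R(f)=\int_{-R}^R(|f'|^2+|V||f|^2),\qquad m_R(f)=\sup_{|x|\le R}\frac{|f(x)|}{\langle x\rangle}.$$
Let $X$ be the space of $f\in H^1_{\rm loc}$ with $\|f\|_X^2:=D_\infty(f)<\infty$. Integrating $|f(x)|^2\le2|f(y)|^2+2|x-y|\|f'\|^2$ against $|V(y)|\,dy$ over $[-R_0,R_0]$ gives
$$|f(x)|^2\le C\langle x\rangle\|f\|_X^2.\tag{2.1}$$
Thus $X$ is a Hilbert space, and $q$ is continuous on it. By Hardy's inequality $f/\langle x\rangle\in L^2$ for $f\in X$, so the usual cutoffs $\chi(\cdot/R)f$ converge to $f$ in $X$.

**Lemma 4.** *Under (H0), the following are equivalent: (a) condition (H1); (b) $q(f)>0$ for all $0\ne f\in X$; (c) $q\ge c\|\cdot\|_X^2$ on $X$ for some $c>0$.*

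*Proof.* By (2.1), (c) implies (a).

Assume (a), which extends to $X$ by density. By Cauchy–Schwarz, every $f\in X$ with $q(f)=0$ is harmonic. It also has $f(0)=0$. So the two functions $f1_{\mathbb R_\pm}$ lie in $X$ and have $q=0$. They are harmonic and vanish on a half-line, hence are zero. This proves (b).

Assume (b), and suppose that $\|f_n\|_X=1$ and $q(f_n)\to0$. Along a subsequence, $f_n\to f$ weakly in $X$, hence pointwise. We have $q(f_n)=1-2\int V^-|f_n|^2$. By (2.1) and dominated convergence, $2\int V^-|f|^2=1$. Thus $f\ne0$ and $q(f)\le0$, a contradiction. ∎

For the rest of this section assume (H0) and (H1).

**Lemma 5.** *There are positive harmonic functions $\psi_\pm$ with $\psi_+'\psi_--\psi_+\psi_-'=1$ and the following properties.*

*(a) On $\mathbb R_\mp$, $\psi_\pm$ is bounded and has finite energy $\int_{\mathbb R_\mp}(\psi_\pm'^2+|V|\psi_\pm^2)$.*

*(b) The limit $\ell_\pm=\lim_{r\to\infty}\psi_\pm(\pm r)/r$ exists in $(0,\infty]$. It is finite exactly when $\pm\infty$ is short, and then $\pm\psi_\pm'(\pm r)\to\ell_\pm$.*

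*(c) $\psi_\pm(x)/\psi_\pm(\pm r)\le C\langle x\rangle/r$ for $r\ge1$ and $|x|\le r$.*

*(d) $G(x,y):=\psi_+(\min\{x,y\})\,\psi_-(\max\{x,y\})\le C\langle x\rangle$ for all $x,y$.*

Consequently $h_\pm=\psi_\pm/\ell_\pm$ and $0\le h_\pm\le C\langle x\rangle$.

*Proof.* A nonzero harmonic function with finite energy at one end has no zeros. Indeed, if it vanished at $x_0$, its restriction to the half-line from $x_0$ to that end, extended by zero, would be a nonzero $f\in X$. Integration by parts gives $q(f,\chi(\cdot/R)f)=0$, so $q(f)=0$, contradicting Lemma 4.

Let $G_y\in X$ represent evaluation at $y$ in the inner product $q$. It is real and harmonic off $y$, and its derivative jumps by $-1$ at $y$. By (2.1), $0<G_y(y)=q(G_y)\le C\langle y\rangle$.

Continue $G_0|_{\mathbb R_\mp}$ to a harmonic function $\psi_\pm$ on $\mathbb R$. These two functions are positive. Their Wronskian is $G_0(0)>0$, and we rescale them to make it $1$. Then $G(\cdot,y)\in X$ solves the same equation as $G_y$, so the two coincide. In particular $G(x,x)\le C\langle x\rangle$.

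We now study the end $+\infty$; the other end is symmetric. We use a classical fact [5, Ch. XI]: if $\int^\infty x|V_0|<\infty$, then $p''=V_0p$ has solutions asymptotic to $1$ and to $x$. (Iterate $p(x)=1+\int_x^\infty(y-x)V_0p\,dy$, and take $p\int^xp^{-2}$ as the second solution.)

Take $V_0=-V^-$ and $p\to1$, and choose $x_1$ with $\frac12\le p\le2$ on $[x_1,\infty)$. Put $s=\int_{x_1}^xp^{-2}$, so that $s/x\to1$. If $\psi>0$ is harmonic, then $\eta=\psi/p$ satisfies
$$\frac d{dx}\frac{d\eta}{ds}=(p\psi'-p'\psi)'=V^+p\psi\ge0 .$$
So $\eta$ is a convex function of $s$.

For $\psi=\psi_-$ we have $\eta=O(\sqrt s)$ by (2.1). Hence $\eta$ is nonincreasing, which proves (a).

Since $(\psi_-/\psi_+)'=-\psi_+^{-2}$ is integrable at $+\infty$, the function $\psi_+$ is unbounded there. For $\psi=\psi_+$, both $d\eta/ds$ and $(\eta(s)-\eta(0))/s$ therefore increase to a limit $\ell_+\in(0,\infty]$. It follows that $\psi_+(x)/x\to\ell_+$, and that $\psi_+(x)/x$ is comparable on $[1,\infty)$ to a positive nondecreasing function. Together with (a), this proves (c).

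If $\ell_+<\infty$, then $\int^\infty V^+p\psi_+<\infty$, so the end is short. In that case $V\psi_+$ is integrable at $+\infty$, so $\psi_+'$ has a limit, which must be $\ell_+$. Conversely, at a short end the classical fact with $V_0=V$ gives $\ell_+<\infty$. This proves (b).

Finally, for $x\le y$ we have $\psi_+(x)\le C\psi_+(y)$ and $\psi_-(y)\le C\psi_-(x)$. These bounds hold near each end by the above and on compact intervals by positivity, hence on $\mathbb R$. So $G(x,y)\le CG(x,x)$ for all $x,y$, which proves (d). ∎

**Lemma 6.** *Let $f$ and $f'$ be locally absolutely continuous, with $Sf\in L^2$. For $r,R\ge1$,*
$$|f(x)|\le C\langle x\rangle r^{1/2}\|Sf\|+\sum_\pm|f(\pm r)|\frac{\psi_\pm(x)}{\psi_\pm(\pm r)}\qquad(|x|\le r),\tag{2.2}$$
$$D_R(f)\le CR\big(m_{2R}(f)^2+R\|Sf\|^2\big).\tag{2.3}$$
*If $f\in D(S)$, then for every $r\ge1$,*
$$m_\infty(f)^2+\sup_{R\ge1}\frac{D_R(f)}R\le C\big(r\|Sf\|^2+r^{-1}q(f)\big).\tag{2.4}$$

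*Proof.* The function
$$\Psi(x)=\int_{-r}^rG(x,y)|Sf(y)|\,dy+\sum_\pm|f(\pm r)|\frac{\psi_\pm(x)}{\psi_\pm(\pm r)}$$
satisfies $S\Psi=|Sf|$ on $(-r,r)$ and $\Psi(\pm r)\ge|f(\pm r)|$. For real $\theta$, the function $\phi=(\operatorname{Re}(e^{i\theta}f)-\Psi)^+1_{[-r,r]}$ therefore lies in $H^1$ and has $q(\phi)\le0$. So $\phi=0$. Hence $|f|\le\Psi$ on $[-r,r]$, and Lemma 5(d) gives (2.2).

Let $0\le\chi\le1$ equal $1$ on $[-R,R]$, vanish outside $[-2R,2R]$, and satisfy $|\chi'|\le C/R$. Then
$$cD_R(f)\le q(\chi f)=\operatorname{Re}\int\chi^2\bar f\,Sf+\int\chi'^2|f|^2\le CR^{3/2}m_{2R}(f)\|Sf\|+CR\,m_{2R}(f)^2 .$$
This gives (2.3).

To bound $m_\infty(f)$ in (2.4), use (2.1) for $|x|>r$. For $|x|\le r$, use (2.2), Lemma 5(c) and $|f(\pm r)|^2\le Cr\,q(f)$. To bound $D_R(f)/R$, use (2.3) for $R\le r$, and $D_R(f)\le Cq(f)$ for $R>r$. ∎

## 3. The upper bounds

Assume (H0)–(H2). By (1.3), $\|e^{t\mathcal A}\|\le C(1+t)$. Put
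$$Q(\lambda)=(S+\lambda a+\lambda^2)^{-1},\qquad\mathcal R(\lambda)=(\lambda-\mathcal A)^{-1}.$$
Whenever $Q(\lambda)$ exists, it is symmetric for the bilinear pairing $\int f_1f_2$. Then $\mathcal R(\lambda)$ also exists, and
$$\mathcal R(\lambda)(u_0,u_1)=(w,\lambda w-u_0),\qquad w=w(\lambda)=Q(\lambda)(g+\lambda u_0).\tag{3.1}$$
Let $\Sigma=\{\lambda\ne0:|\arg\lambda|\le3\pi/4\}$.

**Lemma 7.** *There is $\delta\in(0,1)$ such that $Q=Q(\lambda)$ exists for $\lambda\in\Sigma$ with $|\lambda|\le\delta$. For such $\lambda$ and all $\phi\in L^2$,*
$$|\lambda|\|Q\phi\|+\|SQ\phi\|\le C\|\phi\|,\qquad\|Q\phi\|\le C|\lambda|^{-1/4}\|\langle x\rangle\phi\|_{L^1}.$$

*Proof.* On an interval $I$ of length $L$, integrate $|f(x)|^2\le2|f(y)|^2+2L\int_I|f'|^2$ against $a(y)\,dy\,dx$. Summing over a partition of $\mathbb R$ gives $\|f\|^2\le C(\|f'\|^2+\int a|f|^2)$. So for $\lambda=|\lambda|e^{i\theta}\in\Sigma$,
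$$\operatorname{Re}\Big[e^{-i\theta/2}\Big(q(f)+\lambda\!\int\! a|f|^2\Big)\Big]=\cos\frac\theta2\,\Big(q(f)+|\lambda|\!\int\! a|f|^2\Big)\ge c\big(q(f)+\min\{|\lambda|,1\}\|f\|^2\big).\tag{3.2}$$
For small $|\lambda|$ the right side absorbs $|\lambda|^2\|f\|^2$. The Lax–Milgram lemma gives $\|Q\|\le C/|\lambda|$, and the equation then gives $\|SQ\|\le C$.

It follows that $q(Q\phi)\le C|\lambda|^{-1}\|\phi\|^2$. Now (2.4) with $r=|\lambda|^{-1/2}$ yields $m_\infty(Q\phi)\le C|\lambda|^{-1/4}\|\phi\|$. The last assertion is the dual of this bound. ∎

**Lemma 8.** *For every $\tau_0>0$, $\mathcal R(i\tau)$ exists and is uniformly bounded for real $\tau$ with $|\tau|\ge\tau_0$.*

*Proof.* By conjugation we may take $\tau\ge\tau_0$. Constants may depend on $\tau_0$. Let $I$ be any interval of length $L$, so that $\int_I|V|\le K$ with $K$ independent of $I$. For real $f$ put $k=(S-\tau^2)f$ and $A_f=(f'^2+\tau^2f^2)^{1/2}$. Then
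$$|A_f'|\le\tau^{-1}|V|A_f+|k|.\tag{3.3}$$

Suppose first that $k=0$ on $I$ and $f\not\equiv0$ there. By (3.3), $\sup_IA_f\le C\inf_IA_f$. Introduce the Prüfer angle by $\tau f=A_f\sin\theta$ and $f'=A_f\cos\theta$. It satisfies $\theta'=\tau-\tau^{-1}V\sin^2\theta$. Let $\Omega=\{x\in I:|\sin\theta|\le\varepsilon\}$. Substituting $\theta$ for $x$ in $\int_\Omega\theta'$, we get
$$\tau|\Omega|\le\int_\Omega\theta'\,dx+\frac{\varepsilon^2K}\tau\le C\varepsilon\Big(1+\tau L+\frac K\tau\Big).$$
So $|\Omega|\le C\varepsilon$. Fix $\varepsilon$ so small that $\int_{I\setminus\Omega}a\ge\kappa L/2$. Then $\int_IA_f^2\le C\tau^2\int_Iaf^2$.

For general $f$, subtract the homogeneous solution with the same Cauchy data at the left end of $I$. By (3.3), the difference $f_1$ satisfies $A_{f_1}\le C\|k\|_{L^2(I)}$ on $I$. Sum over a partition of $\mathbb R$, treating real and imaginary parts separately. This gives
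$$\|f'\|^2+\tau^2\|f\|^2\le C\Big(\tau^2\int a|f|^2+\|(S-\tau^2)f\|^2\Big),\qquad f\in D(S).$$

Let $\phi=(S+i\tau a-\tau^2)f$. The imaginary part of $\int\phi\bar f$ gives $\tau\int a|f|^2\le\|\phi\|\|f\|$. The right side above is therefore at most $C(\tau\|f\|\|\phi\|+\|\phi\|^2)$, so
$$\|f\|_{H^1}+\tau\|f\|\le C\|\phi\|.$$
The adjoint operator obeys the same bound. Hence $Q=Q(i\tau)$ exists, and by duality $\|Q\|_{H^{-1}\to L^2}\le C$. The identity $q(f)=\tau^2\|f\|^2+\operatorname{Re}\int\phi\bar f$ then gives $\|Q\|_{H^{-1}\to H^1}\le C\tau$.

For $\lambda=i\tau$, formula (3.1) can be written as
$$w=Qu_1+\lambda^{-1}(u_0-QSu_0),\qquad\lambda w-u_0=\lambda Qu_1-QSu_0 .$$
Since $S:H^1\to H^{-1}$ is bounded, the lemma follows. ∎

Let $\mathcal C$ be the contour formed by the arc $\Sigma\cap\{|\mu|=1\}$ and the two rays $\{\arg\mu=\pm3\pi/4,\ |\mu|\ge1\}$. Orient it from $e^{-3\pi i/4}\infty$ to $e^{3\pi i/4}\infty$.

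**Lemma 9.** *There is $\gamma\in(0,\delta/2]$ such that, with $\mathcal C_t=(t^{-1}\mathcal C)\cap\{\operatorname{Re}\lambda\ge-\gamma\}$,*
$$e^{t\mathcal A}=\frac1{2\pi it}\int_{\mathcal C_t}e^{\lambda t}\mathcal R(\lambda)^2\,d\lambda+O(e^{-\gamma t})$$
*in operator norm, for $t\ge1/\gamma$.*

*Proof.* Use Lemma 7, Lemma 8 with $\tau_0=\delta/2$, and a Neumann series. For small $\gamma$, they show that $\mathcal R$ is holomorphic near $\Sigma\cap\{|\operatorname{Re}\lambda|\le\gamma\}$ and bounded on $\{|\operatorname{Re}\lambda|\le\gamma\le|\operatorname{Im}\lambda|\}$.

Let $U,U'\in\mathcal H$. Plancherel's theorem, applied to the semigroup and to its adjoint, shows that
$$j(\tau)=\|\mathcal R(\gamma+i\tau)U\|_{\mathcal H}\,\|\mathcal R(\gamma+i\tau)^*U'\|_{\mathcal H}$$
satisfies $\int j\le C\|U\|_{\mathcal H}\|U'\|_{\mathcal H}$. By Fourier inversion,
$$t\langle e^{t\mathcal A}U,U'\rangle=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\gamma}e^{\lambda t}\langle\mathcal R(\lambda)^2U,U'\rangle\,d\lambda .$$

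The resolvent identity gives $|\langle\mathcal R(\sigma+i\tau)^2U,U'\rangle|\le Cj(\tau)$ for $|\sigma|\le\gamma\le|\tau|$. We can therefore move the contour to $\mathcal C_t$ together with the two rays $\{\operatorname{Re}\lambda=-\gamma,\ |\operatorname{Im}\lambda|\ge\gamma\}$, using horizontal segments at heights along which $j\to0$. The two rays contribute at most $Ce^{-\gamma t}\|U\|_{\mathcal H}\|U'\|_{\mathcal H}$. ∎

**Proof of the estimates in Theorem 1.** Bounded times are covered by the semigroup bound, so let $t\ge1/\gamma$. Differentiating (3.1) gives
$$\mathcal R(\lambda)^2(u_0,u_1)=(z,\lambda z-w),\qquad z=-\partial_\lambda w=Q(\lambda)\big((a+2\lambda)w-u_0\big).\tag{3.4}$$
By Lemma 7, on $\mathcal C_t$ we have
$$\|w\|+|\lambda|\|z\|+\|Sz\|\le C|\lambda|^{-1/4}N.\tag{3.5}$$
Define
$$v(t)=\frac1{2\pi it}\int_{\mathcal C_t}e^{\lambda t}z(\lambda)\,d\lambda\in D(S).\tag{3.6}$$
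Scaling gives $\int_{\mathcal C_t}|e^{\lambda t}||\lambda|^{-s}|d\lambda|\le C_st^{s-1}$. So Lemma 9 and (3.5) yield
$$\|u(t)-v(t)\|_{H^1}\le Ce^{-\gamma t}N,\qquad t^{3/4}\|v\|+t^{7/4}\|Sv\|+t^{7/4}\|u_t\|\le CN.\tag{3.7}$$

Hence $q(v)\le\|Sv\|\|v\|\le Ct^{-5/2}N^2$, and $\|v\|_{L^\infty}^2\le\|v\|\|v'\|\le Ct^{-2}N^2$. Inequality (2.4) with $r=\sqrt t$ gives
$$m_\infty(v)^2+\sup_{R\ge1}D_R(v)/R\le Ct^{-3}N^2 .$$
These bounds and Lemma 4 prove (1.1), (1.2) and the estimates for $u$ and $u_t$.

Finally, for $\beta>0$, Fubini's theorem gives
$$E^{(\beta)}(t)=\beta\int_0^\infty E_R(t)\,R\langle R\rangle^{-\beta-2}\,dR.\tag{3.8}$$
Insert (1.2), and use $E_R\le E_1$ for $R\le1$. This gives $E^{(\beta)}\le C_\beta\omega_\beta N^2$. ∎

**Remark 10 (diffusion estimate).** By (3.2), $Q_0(\lambda)=(S+\lambda a)^{-1}$ exists on $\Sigma$ with norm at most $C/\min\{|\lambda|,1\}$. The function
$$u_{\rm par}(t)=\frac1{2\pi i}\int_{t^{-1}\mathcal C}e^{\lambda t}Q_0(\lambda)g\,d\lambda$$
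solves $a\,\partial_tu_{\rm par}+Su_{\rm par}=0$, and it equals $e^{-tS}g$ when $a\equiv1$. On $\mathcal C_t$, the difference $w-Q_0g=\lambda Qu_0-\lambda^2QQ_0g$ is bounded in $L^2$. Integrating (3.6) by parts therefore gives
$$\|u(t)-u_{\rm par}(t)\|\le Ct^{-1}\|(u_0,u_1)\|_{\mathcal H}\qquad(t\ge1).$$

## 4. Necessity of (H1) and (H2)

Assume (H0) and (1.1).

*Condition (H1).* By (1.3) and (1.1), $\|u_t\|^2+q(u)$ decreases to $0$. Taking data $(u_0,0)$ with $u_0\in C_c^\infty$, and then using density, we get $q\ge0$ on $X$.

Now take data $(0,\phi)$ with $\phi\in C_c^\infty$. By (1.1), $\Phi=\int_0^\infty u\,dt$ converges in $X$. Test the equation against a real, compactly supported $f\in H^1$ and integrate over $t>0$. The boundary term $\int(u_t+au)f$ vanishes as $t\to\infty$, by (1.1) and (2.1). So $q(\Phi,f)=\int\phi f$, and this identity extends to all real $f\in X$.

If $q(f)=0$, Cauchy–Schwarz gives $\int\phi f=0$ for all $\phi$, so $f=0$. Lemma 4 now gives (H1).

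*Condition (H2).* If (H2) fails, there are points $x_n$ with $\int_{x_n-n}^{x_n+n}a\le1/n$. Let $k_n$ be harmonic with $k_n(x_n)=1$ and $k_n'(x_n)=0$. Fix a real $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and put $f_n=\chi(\cdot-x_n)k_n$. Gronwall's inequality gives $\|f_n\|_{H^1}+\|Sf_n\|\le C$. Lemma 4 gives $q(f_n)\ge c\|f_n'\|^2\ge c$.

Fix $T>0$, and let $u^n$ be the solution with data $(f_n,0)$. Then $u^n_t$ is the solution with data $(0,-Sf_n)$. It is therefore bounded in $H^1\subset L^\infty$ on $[0,T]$, uniformly in $n$. By finite speed of propagation it is supported in $|x-x_n|\le1+T$. Hence $\int_0^T\!\int a|u_t^n|^2\to0$.

By (1.3), the energy $E(T)$ of $u^n$ has lower limit at least $c$, and $c$ does not depend on $T$. Since $\|af_n\|\to0$, the same is true for the data $(f_n,-af_n)$. These data have $g=0$ and $N\le C$, which contradicts (1.1) for large $T$. Theorem 1 is proved. ∎

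## 5. Matching the two scales

From now on assume (H0)–(H2). Let $J$ be the union of the open half-lines $\mathbb R_\pm$ whose ends are short. It may be empty. For $\Phi\in H^2(J)\cap H^1_0(J)$ put
$$\partial_\pm\Phi=\lim_{\rho\downarrow0}\frac{\Phi(\pm\rho)}\rho,\qquad h[\Phi]={\sum}'(\partial_\pm\Phi)\,h_\pm .$$
Given a sequence $r_n\to\infty$, put $V_n=r_n^2V(r_n\,\cdot)$ and $S_n=-\partial_\xi^2+V_n$.

**Lemma 11.** *Let $f_n\in D(S)$ satisfy $r_n^{1/2}\|Sf_n\|+r_n^{-3/2}\|f_n\|\le C$. Suppose that $\Phi_n(\xi)=r_n^{-1}f_n(r_n\xi)$ converges weakly in $L^2(\mathbb R)$ to $\Phi$. Then the following hold.*

*(a) $\Phi_n\to\Phi$ weakly in $H^1$ and locally uniformly. Also $\Phi(0)=0$, $\Phi\in H^2(J)$, and $S_n\Phi_n\rightharpoonup-\Phi''$ in $L^2(J)$.*

*(b) $|f_n|\le C\langle x\rangle$, and $d_n:=f_n-h[\Phi]$ tends to $0$ pointwise.*

*(c) If $\Phi=0$ outside $J$, then $m_{R_n}(d_n)^2+D_{R_n}(d_n)/R_n\to0$ whenever $1\le R_n=o(r_n)$.*

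*(d) If $\Phi=0$ outside $J$ and $\Phi_n\to\Phi$ strongly in $L^2$, then $\Phi_n\to\Phi$ in $H^1$ and $\int|V_n||\Phi_n|^2\to0$.*

*Proof.* We have $q(f_n)\le\|Sf_n\|\|f_n\|\le Cr_n$. By (2.4) and (2.1),
$$|f_n(x)|^2\le C\min\{\langle x\rangle^2,\ r_n\langle x\rangle\}.\tag{5.1}$$

By scaling, $\Phi_n$ is bounded in $H^1$ and $S_n\Phi_n=r_n(Sf_n)(r_n\,\cdot)$ is bounded in $L^2$. Also $\Phi_n(0)\to0$ by (5.1). If $+\infty$ is short and $\varepsilon>0$, then
$$\int_\varepsilon^\infty|V_n|\le\varepsilon^{-1}\int_{\varepsilon r_n}^\infty x|V|\to0,$$
and likewise at $-\infty$. So $S_n\Phi_n\to-\Phi''$ in distributions on $J$. This proves (a).

For (b) and (c), fix $\rho>0$ and apply (2.2) to $d_n$ with $r=\rho r_n$. Since $Sd_n=Sf_n$, for $|x|\le\rho r_n$ we get
$$|d_n(x)|\le C\rho^{1/2}\langle x\rangle+\sum_\pm\frac{|d_n(\pm\rho r_n)|}{\rho r_n}\cdot\frac{\rho r_n\,\psi_\pm(x)}{\psi_\pm(\pm\rho r_n)} .$$
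In each summand the second factor is at most $C\langle x\rangle$, by Lemma 5(c). As $n\to\infty$, Lemma 5(a),(b) gives the following.

* At a short end, the first factor tends to $|\Phi(\pm\rho)/\rho-\partial_\pm\Phi|$, which tends to $0$ with $\rho$.
* At a long end, the first factor tends to $|\Phi(\pm\rho)|/\rho$, and the second tends to $0$ for each fixed $x$.

Letting $n\to\infty$ and then $\rho\to0$ proves (b). Under the hypothesis of (c), the first factor tends to $0$ at a long end. So the same argument gives $m_{2R_n}(d_n)\to0$. Since $R_n\|Sd_n\|^2\le CR_n/r_n\to0$, inequality (2.3) completes the proof of (c).

Under the hypotheses of (d), part (a) gives
$$\int(|\Phi_n'|^2+V_n|\Phi_n|^2)=\int(S_n\Phi_n)\overline{\Phi_n}\to-\int_J\Phi''\,\overline\Phi=\|\Phi'\|^2 .$$
By (5.1) and dominated convergence, $\int V_n^-|\Phi_n|^2=r_n^{-1}\int V^-|f_n|^2\to0$. Hence $\|\Phi_n'\|^2+\int|V_n||\Phi_n|^2\to\|\Phi'\|^2$. Together with $\Phi_n'\rightharpoonup\Phi'$, this proves (d). ∎

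## 6. The large-time limit

Let $t_n\to\infty$ and $r_n=\sqrt{t_n}$. After passing to a subsequence, $a_n=a(r_n\,\cdot)$ converges weak-$*$ in $L^\infty$ to some $b$. By (H2), $\kappa\le b\le\|a\|_{L^\infty}$.

Let $B=-b^{-1}\partial_\xi^2$ with domain $H^2(J)\cap H^1_0(J)$. It is nonnegative and selfadjoint in $L^2(J,b\,d\xi)$. Functions on $J$ are extended by zero to $\mathbb R$.

Let $y\in H^2(J)$ solve $y''=by$ with boundary values $y(0\pm)=M_\pm$. For $\mu\in\Sigma$, the function
$$y_\mu=y+(1-\mu)(B+\mu)^{-1}y=(B+1)(B+\mu)^{-1}y$$
solves $y_\mu''=\mu by_\mu$ with the same boundary values. Green's formula gives
$$\int_Jb\,y_\mu\,(B+\mu)\Phi\,d\xi={\sum}'M_\pm\,\partial_\pm\Phi=\int_{\mathbb R}g\,h[\Phi]\,dx,\qquad\Phi\in D(B).\tag{6.1}$$
Define the real function
$$F_b=(B+1)e^{-B}y=\frac1{2\pi i}\int_{\mathcal C}e^\mu y_\mu\,d\mu\ \in D(B).\tag{6.2}$$
If $M=0$, then $F_b=0$. If $M\ne0$, then $y\ne0$, and (6.1) with $\mu=1$ gives
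$${\sum}'M_\pm\,\partial_\pm F_b=\big\|(B+1)e^{-B/2}y\big\|_{L^2(J,b)}^2>0.\tag{6.3}$$

**Proposition 12.** *For $v$ as in (3.6), $t_nv(r_n\,\cdot,t_n)\to F_b$ strongly in $L^2(\mathbb R)$.*

*Proof.* Fix $\mu\in\mathcal C$ and put $\lambda_n=\mu/t_n$. Rescaling Lemma 7 shows that, for large $n$, the operators
$$T_n=(S_n+\mu a_n+\mu^2/t_n)^{-1}$$
exist and are uniformly bounded on $L^2(\mathbb R)$. They are symmetric for the bilinear pairing. Put $T\phi=(B+\mu)^{-1}(b^{-1}\phi|_J)$.

*Step 1: the dual problem.* Let $\phi_n\rightharpoonup\phi$ in $L^2(\mathbb R)$, and set $f_n=Q(\lambda_n)[r_n^{-1}\phi_n(\cdot/r_n)]$. By Lemma 7, $f_n$ satisfies the bounds required in Lemma 11, and its rescaling is $\Phi_n=T_n\phi_n$.

Consider any subsequence along which $\Phi_n\rightharpoonup\Phi$. Local uniform convergence gives $a_n\Phi_n\rightharpoonup b\Phi$. By Lemma 11(a), $\Phi(0)=0$ and $-\Phi''+\mu b\Phi=\phi$ on $J$. So $\Phi|_J=T\phi$, whatever the subsequence. Using Lemma 11(b), dominated convergence and (6.1), we conclude that
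$$a_nT_n\phi_n\rightharpoonup bT\phi\ \text{ in }L^2(J),\qquad\int gf_n\to\int g\,h[T\phi]=\int y_\mu\phi .\tag{6.4}$$

*Step 2: convergence of $w$.* Put $W_n(\xi)=w(\lambda_n)(r_n\xi)$. The symmetry of $Q$ and the bound $|\lambda_n|\|f_n\|=O(r_n^{-1/2})$ give
$$\int W_n\phi_n=\int(g+\lambda_nu_0)f_n\to\int y_\mu\phi .$$
This holds for every weakly convergent sequence $\phi_n$. Constant sequences show that $W_n\rightharpoonup y_\mu$. The choice $\phi_n=\overline{W_n}$ then shows that $\|W_n\|\to\|y_\mu\|$. So $W_n\to y_\mu$ strongly in $L^2(\mathbb R)$.

*Step 3: convergence of $z$.* Put $Z_n(\xi)=t_n^{-1}z(\lambda_n)(r_n\xi)$. By (3.4),
$$Z_n=T_n\big[(a_n+2\lambda_n)W_n-u_0(r_n\,\cdot)\big].$$
Here $\|u_0(r_n\,\cdot)\|\to0$, and $y_\mu$ vanishes outside $J$. So Step 2 and (6.4) give
$$\int Z_n\phi_n=\int W_n\,a_nT_n\phi_n+o(1)\to\int_Jb\,y_\mu\,T\phi=\int_J\phi\,(B+\mu)^{-1}y_\mu .$$
As in Step 2, it follows that $Z_n\to(B+1)(B+\mu)^{-2}y$ strongly in $L^2(\mathbb R)$.

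*Step 4: integration in $\mu$.* By (3.6),
$$t_nv(r_n\,\cdot,t_n)=\frac1{2\pi i}\int_{\mathcal C\cap\{\operatorname{Re}\mu\ge-\gamma t_n\}}e^\mu Z_n(\mu)\,d\mu .$$
On this contour, (3.5) gives $\|Z_n(\mu)\|\le CN|\mu|^{-5/4}$. Moreover, $\frac1{2\pi i}\int_{\mathcal C}e^\mu(s+\mu)^{-2}d\mu=e^{-s}$ for $s\ge0$. Dominated convergence and the spectral theorem give the limit $(B+1)e^{-B}y=F_b$. ∎

By (3.7) and Proposition 12, all parts of Lemma 11 apply to $f_n=t_n^{3/2}v(t_n)$, with $\Phi=F_b$. Write $h=h[F_b]$. By (3.7), the contributions of $u-v$ and of $u_t$ are negligible in all the limits below. Parts (c) and (d) of the lemma give
$$t_nu(r_n\,\cdot,t_n)\to F_b\ \text{ in }H^1,\qquad t_n^{3/2}u(\cdot,t_n)\to h\ \text{ in }H^1_{\rm loc}.\tag{6.5}$$
They also give the energy in three regimes:
$$\begin{aligned}t_n^3E_{R_n}(t_n)&\to D_R(h)&&\text{if }R_n\to R\in(0,\infty),\\ t_n^3E_{R_n}(t_n)/R_n&\to{\sum}'(\partial_\pm F_b)^2&&\text{if }R_n\to\infty,\ R_n/r_n\to0,\\ t_n^{5/2}E_{R_n}(t_n)&\to\int_{-\rho}^\rho F_b'^2&&\text{if }R_n/r_n\to\rho\in(0,\infty].\end{aligned}\tag{6.6}$$

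The second line uses $D_R(h)/R\to\sum'(\partial_\pm F_b)^2$ as $R\to\infty$. To see this, recall from Lemma 5 that $h_\pm$ has finite energy on $\mathbb R_\mp$. At a short end, $|h_\pm'|\to1$, and $R^{-1}\int_0^R|V(\pm x)|\langle x\rangle^2dx\to0$ by dominated convergence.

**Proof of Theorem 2.** Take any sequence $(t_n,R_n)$ with $t_n\to\infty$ and $1\le R_n\le\infty$. It has a subsequence along which $a_n$ converges weak-$*$ and one line of (6.6) applies.

If $M=0$, then $F_b=0$, and all the limits in (6.6) vanish.

If $M\ne0$, then some $\partial_\pm F_b$ is nonzero, by (6.3). So the second and third limits are positive, and $h\not\equiv0$. The first limit is positive when $R\ge R_0$. Indeed, $D_R(h)=0$ would make $h$ constant on $[-R,R]$. That constant would be zero because $V\not\equiv0$ there, and then $h\equiv0$.

Since the sequence was arbitrary, both uniform statements about $E_R$ follow. The statements about $\|u\|$ follow in the same way from $t_n^{3/4}\|u(t_n)\|\to\|F_b\|$. Those about $E^{(\beta)}$ follow from (3.8). ∎

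**Proof of Theorem 3.** The existence of the means forces $b=a_\pm$ on $J$, for every sequence $t_n$. So $y_\mu=M_\pm e^{-|\xi|\sqrt{a_\pm\mu}}$. The standard inverse Laplace transform
$$\frac1{2\pi i}\int_{\mathcal C}e^{\mu-k\sqrt\mu}\,d\mu=\frac k{2\sqrt\pi}\,e^{-k^2/4}\qquad(k\ge0)$$
and (6.2) give $F_b=F$. Hence $\partial_\pm F_b=c_\pm$ and $h=h_*$. The limits in (6.5) and (6.6) therefore hold without passing to subsequences, which proves the convergence to the profiles.

It remains to compute the limit of $E^{(\beta)}/\omega_\beta$ from (3.8), (6.6) and (1.2).

*The case $\beta>1$.* Use the first line of (6.6) and dominated convergence.

*The case $\beta=1$.* For fixed $A>1$, the ranges $R\le A$ and $R\ge\sqrt t/A$ contribute $O_A(t^{-3})$ to (3.8). By the second line of (6.6), $t^3E_R(t)/R$ is uniformly close to $\sum'c_\pm^2$ on $A\le R\le\sqrt t/A$ when $A$ is large. Also $\int_A^{\sqrt t/A}R^2\langle R\rangle^{-3}dR=\frac12\log t+O_A(1)$. The limit is therefore
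$$\tfrac12{\sum}'c_\pm^2=\frac1{8\pi}{\sum}'a_\pm M_\pm^2.$$

*The case $0\le\beta<1$.* The limit is $\int|\xi|^{-\beta}F'^2d\xi$. For $\beta=0$ this is the third line of (6.6). For $\beta>0$, the range $R\le1$ contributes $O(t^{-3})$ to (3.8). In the remaining range substitute $R=\rho\sqrt t$, and use the third line of (6.6) with the integrable majorant $C\min\{\rho,1\}\rho^{-1-\beta}$.

To evaluate this integral, put $s=a_\pm\xi^2/2$ and $\nu=(1-\beta)/2$. Then
$$\int_{\mathbb R_\pm}|\xi|^{-\beta}F'^2\,d\xi=\frac{M_\pm^2}{4\pi}\Big(\frac{a_\pm}2\Big)^{(1+\beta)/2}\int_0^\infty s^{\nu-1}(1-s)^2e^{-s}\,ds .$$
The last integral equals $\Gamma(\nu)(1-\nu+\nu^2)=\Gamma(\nu)(3+\beta^2)/4$, which gives the stated constant. ∎
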